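\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\ASM}{ASM}
\newcommand{\asm}[2]{\ASM_{#1}^{#2}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}

\title[$2143$-avoiding alternating sign matrices]{Pattern avoidance in alternating sign matrices: The pattern $2143$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We enumerate the alternating sign matrices (ASMs) that avoid the pattern $2143$, or equivalently $3412$, solving a problem of Bouvel, Egge, Smith, Striker and Troyka. By following two opposite corners of the matrix and recording their numbers of nonempty rows, we obtain a bijection with a family of walks in the quarter plane, and from it a system of four recurrence relations. We deduce that the number of $2143$-avoiding ASMs of size $n\times n$ is asymptotic to $C\,(12+6\sqrt3)^n\,n^{-\alpha}$, where $\alpha=1+\pi/\arccos\frac{23-9\sqrt3}{13}$. The best previous upper bound was $62208^n$. The exponent $\alpha$ is irrational, so the generating function is not D-finite, unlike that of $2143$-avoiding permutations. We also refine the enumeration by the number of $-1$s.
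\end{abstract}

\maketitle

\section{Introduction}

Alternating sign matrices (ASMs) generalize permutation matrices by allowing entries equal to $-1$. Their total number is given by a product formula, conjectured by Mills, Robbins and Rumsey \cite{MRR83} and established by Zeilberger \cite{Zei96} and by Kuperberg \cite{Kup96}.

Among pattern-avoiding permutations, those avoiding $2143$, called \emph{vexillary}, are particularly well understood. West \cite{Wes90} showed that they are equinumerous with the $1234$-avoiding permutations. Hence their number grows like a constant times $9^nn^{-4}$ by a theorem of Regev \cite{Reg81}, and their generating function is D-finite by a theorem of Gessel \cite{Ges90}.

Johansson and Linusson \cite{JL07} began the study of ASMs whose $1$s avoid a pattern. They counted the $132$-avoiding ASMs by the large Schr\"oder numbers and computed initial terms for longer patterns. For $2143$ these are
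\begin{equation}\label{eq:data}
1,\ 2,\ 7,\ 40,\ 320,\ 3152,\ 35551,\ 441280,\ \dots
\end{equation}
Bouvel, Egge, Smith, Striker and Troyka \cite{BESST26} proved that, up to symmetry, the only patterns of length at least three with exponentially many avoiding ASMs are $132$, $2143$ and $2413$. For $2143$ and its mirror image $3412$ they obtained the upper bound $62208^n$, and they asked for the exact or asymptotic enumeration \cite[Table~1 and Section~4]{BESST26}. To our knowledge, neither an exact enumeration nor an asymptotic equivalent has been found for any pattern of length four.

Recently, H\"ongesberg, Konvalinka and Linusson \cite{HKL26} studied upper left corners of pattern-avoiding ASMs, building on the extended avoidance of Eriksson and Linusson \cite{EL95}. For $132$ and its symmetric images, they found that the $1$s forced by the ASM conditions make a corner very rigid, and that corners can be counted recursively once their number of nonempty rows is recorded.

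Here we follow them in working with corners, and treat two opposite corners simultaneously. As we move from the lower left to the upper right of a $2143$-avoiding ASM, the two numbers of nonempty rows perform a walk in the quarter plane. This gives recurrence relations for the sequence \eqref{eq:data}, and it leads to our main result,
\[
\bigl|\asm{n}{2143}\bigr|\sim C\,(12+6\sqrt3)^n\,n^{-\alpha},
\qquad
\alpha=1+\frac{\pi}{\arccos\frac{23-9\sqrt3}{13}}=4.258\ldots,
\]
with a constant $C>0$ that we do not evaluate. The growth rate is thus $22.39\ldots$. We conclude that \eqref{eq:data} satisfies no linear recurrence with polynomial coefficients. We also show that a typical $2143$-avoiding ASM has about $(1+\sqrt3)n/6$ entries equal to $-1$.

In Section~\ref{sec:def} we fix our terminology, and in Section~\ref{sec:corners} we describe the corners of a $2143$-avoiding ASM. The bijection and the recurrence relations are in Section~\ref{sec:recursive}. Section~\ref{sec:asymptotic} proves the asymptotic formula and its consequences, and Section~\ref{sec:conclusion} lists what remains open.

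\section{Definitions}\label{sec:def}

An \emph{alternating sign matrix} is a square integer matrix in which all partial sums along rows and columns lie in $\{0,1\}$ and all rows and columns sum to $1$. We write $(i,j)$ for the cell in row $i$ from the top and column $j$ from the left. For a cell with entry $e$, let $t$, $b$, $l$ and $r$ be the sums of the entries strictly above it, below it, to its left and to its right. Then
\[
t,b,l,r\in\{0,1\}\qquad\text{and}\qquad t+e+b=l+e+r=1.
\]

A matrix \emph{contains} a permutation $w$ of length $k$ if, for some rows $i_1<\dots<i_k$ and columns $j_1<\dots<j_k$, all the cells $(i_a,j_{w(a)})$ hold a $1$. If not, it \emph{avoids} $w$. Let $\asm{n}{w}$ be the set of $n\times n$ ASMs avoiding $w$, and put
\[
A_n(\omega)=\sum_{M\in\asm{n}{2143}}\omega^{\text{number of $-1$s in $M$}}.
\]
Reversing the order of the columns shows that $3412$ gives the same polynomial.

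The \emph{upper corner} at $(i,j)$ is the submatrix $[1,i]\times[1,j]$, and the \emph{lower corner} at $(i,j)$ is the submatrix $[i,n]\times[j,n]$.

A \emph{ribbon} is a sequence of $2n-1$ cells from $(n,1)$ to $(1,n)$ in which every cell is the eastern or northern neighbour of the previous one. By convention, the first cell is entered eastwards and the last cell is left northwards. Every cell of a ribbon then has a \emph{type} $\sE\sE$, $\sE\sN$, $\sN\sE$ or $\sN\sN$, which lists the directions in which it is entered and left.

The cells northwest of a ribbon form a Young diagram $U\subseteq[1,n-1]^2$, and every such diagram belongs to exactly one ribbon. The cells southeast of the ribbon form a rotated Young diagram $L$. A ribbon has exactly one cell on each diagonal $j-i=\text{const}$, so
\begin{equation}\label{eq:UL}
L=\{(i+1,j+1):(i,j)\in[1,n-1]^2\setminus U\}.
\end{equation}
The cells of type $\sN\sE$ are exactly those that can be added to $U$ to give a larger Young diagram in $[1,n-1]^2$.

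We call $U$ \emph{clean} if the upper corner at every cell of $U$ avoids $21$. Likewise, $L$ is \emph{clean} if the lower corner at every cell of $L$ avoids $21$.

Finally, a power series is \emph{D-finite} if it satisfies a nontrivial linear differential equation with polynomial coefficients. Equivalently, its coefficients satisfy a nontrivial linear recurrence with polynomial coefficients.

\section{Pattern avoidance in corners}\label{sec:corners}

Every $-1$ of an ASM has a $1$ above it and a $1$ to its left, and these two form the pattern $21$. So an upper corner that avoids $21$ contains no $-1$, and the same holds for lower corners. It was observed in \cite[Section~4]{BESST26} that the $-1$s of a $2143$-avoiding ASM therefore lie along a monotone path. We first choose such a path canonically.

\begin{lemma}\label{lem:ribbon}
An ASM avoids $2143$ if and only if it has a ribbon such that
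\begin{itemize}
\item[(R1)] $U$ and $L$ are clean, and
\item[(R2)] $t=l=1$ at every cell of type $\sN\sE$.
\end{itemize}
This ribbon is unique, and it contains all the $-1$s.
\end{lemma}

\begin{proof}
Let $U^*$ be the set of cells in $[1,n-1]^2$ whose upper corner avoids $21$. It is the largest clean Young diagram. Let $L^*$ be associated with it by \eqref{eq:UL}. The matrix contains $2143$ if and only if, for some $(i,j)$, both the upper corner at $(i,j)$ and the lower corner at $(i+1,j+1)$ contain $21$. Hence it avoids $2143$ if and only if $L^*$ is clean.

It remains to show that a clean $U$ equals $U^*$ if and only if (R2) holds. We have $U=U^*$ exactly when no cell of type $\sN\sE$ lies in $U^*$. Let $(i,j)$ be a cell of this type. The upper corners at $(i-1,j)$ and $(i,j-1)$, which may be empty, avoid $21$. An occurrence of $21$ in the upper corner at $(i,j)$ must therefore meet both row $i$ and column $j$. It cannot use the cell $(i,j)$, so it consists of a $1$ above this cell and a $1$ to its left. The two smaller corners contain no $-1$, so such a pair exists if and only if $t=l=1$.

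The last assertion holds because clean diagrams contain no $-1$.
\end{proof}

Next, we recall that a clean diagram is determined by its nonempty rows and columns. This is the simplest case of the theory of fillings in \cite{BW00,BWX07}.

The boundary of $U$ is a lattice path from the southwest to the northeast vertex of the matrix, with one east step for each column and one north step for each row. Suppose that some rows and columns are marked. Reading along the boundary, write an opening bracket for each marked column and a closing bracket for each marked row.

\begin{lemma}\label{lem:filling}
There is a clean filling of $U$ with a single $1$ in each marked row and column, and with no other nonzero entries, if and only if this bracket word is well formed. In that case the filling is unique.
\end{lemma}

\begin{proof}
A cell $(i,j)$ lies in $U$ if and only if the step of column $j$ precedes the step of row $i$. So the fillings with the prescribed nonempty rows and columns are the perfect matchings of opening brackets with later closing brackets.

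Consider $1$s at $(i',j)$ and $(i,j')$ with $i<i'$ and $j<j'$. They lie in the upper corner at a cell of $U$ if and only if $(i',j')\in U$. This means that the four steps occur in the order $j,j',i',i$, that is, the two pairs cross. Thus clean fillings are noncrossing matchings. A well-formed word has exactly one of these, and other words have none.
\end{proof}

By a half-turn, the lemma also holds for $L$. If we again read from southwest to northeast, then in $L$ the rows give the opening brackets and the columns give the closing brackets.

\begin{remark}
The upper corners inside a clean $U$ are alternating sign rectangles that extendably avoid $2143$, in the language of \cite{HKL26}, whenever the ASM avoids $2143$. The number of brackets that are open at a point of the boundary is the number of nonempty rows of the corner ending there. This is the parameter $d$ of \cite{HKL26}.
\end{remark}

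\section{Recursive enumeration of $2143$-avoiding ASMs}\label{sec:recursive}

\subsection{A bijection with walks in the quarter plane}

A \emph{tile} consists of one of the four types together with numbers $t,b,l,r\in\{0,1\}$ satisfying $t+b=l+r$. For the type $\sN\sE$ we also require $t=l=1$. The \emph{entry} of the tile is $e=1-t-b$. Its \emph{weight} is $\omega$ if $e=-1$, and $1$ otherwise. There are $6+6+6+2=20$ tiles.

We use four \emph{states} $\sE_0,\sE_1,\sN_0,\sN_1$. The first letter of the type determines the initial state of a tile and a vector $d^-$. The second letter determines its final state and a vector $d^+$:
\[
\begin{array}{c|cc}
\text{first letter}&\text{initial state}&d^-\\ \hline
\sE&\sE_l&(0,b)\\
\sN&\sN_b&(l,0)
\end{array}
\qquad
\begin{array}{c|cc}
\text{second letter}&\text{final state}&d^+\\ \hline
\sE&\sE_{1-r}&(t,0)\\
\sN&\sN_{1-t}&(0,r)
\end{array}
\]

A \emph{walk} is a starting position $(x,y)\in\mathbb Z^2$ together with a sequence of tiles, each of which begins in the final state of the preceding one. A tile changes the position by first subtracting $d^-$ and then adding $d^+$. The weight of a walk is the product of the weights of its tiles. The walk is \emph{confined} if no coordinate is ever negative, not even between a subtraction and the following addition. An \emph{excursion} is a confined walk from $(0,0)$ in state $\sE_0$ to $(0,0)$ in state $\sN_1$.

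Define $\Phi=x-y+h$ in state $\sE_h$ and $\Phi=x-y+1-h$ in state $\sN_h$. The relation $t+b=l+r$ shows that
\begin{equation}\label{eq:potential}
\text{tiles of type $\sE\sE$, $\sN\sN$, $\sE\sN$, $\sN\sE$ change $\Phi$ by $1$, $-1$, $0$, $0$, respectively.}
\end{equation}
In particular, every tile changes the parity of $x+y+h$.

\begin{thm}\label{thm:bijection}
Reading the cells of the ribbon in Lemma~\ref{lem:ribbon} gives a bijection from $\asm{n}{2143}$ to the excursions with $2n-1$ tiles. The $-1$s of the matrix correspond to the tiles with entry $-1$.
\end{thm}

\begin{proof}
Let $M\in\asm{n}{2143}$. By (R2), every cell of the ribbon gives a tile. After an east step, the new value of $l$ is the old value of $1-r$. After a north step, the new value of $b$ is the old value of $1-t$. So consecutive states match. The first cell has $l=0$ and the last has $t=0$, so the walk leads from $\sE_0$ to $\sN_1$.

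Apart from its first and last steps, which carry no bracket, the boundary of $U$ consists of the left sides of the cells entered northwards and the top sides of the cells left eastwards. Mark the nonempty rows and columns of $U$. Then such a left side carries $l$ closing brackets and such a top side carries $t$ opening brackets. If a cell has both sides on the boundary, the left side comes first. Therefore $x$ counts the open brackets of $U$.

Similarly, the boundary of $L$ consists of the bottom sides of the cells entered eastwards, with $b$ closing brackets each, and the right sides of the cells left northwards, with $r$ opening brackets each. Therefore $y$ counts the open brackets of $L$. By Lemma~\ref{lem:filling}, the walk is an excursion and it determines $M$.

Conversely, take an excursion with $2n-1$ tiles. Since $\Phi=0$ at both ends, \eqref{eq:potential} shows that the types $\sE\sE$ and $\sN\sN$ occur equally often. Lay out the tiles according to their types. The number of columns used is the number of tiles of type $\sE\sE$ or $\sE\sN$, and the number of rows used is the number of tiles of type $\sN\sN$ or $\sE\sN$. These numbers agree, so the tiles form a ribbon in an $n\times n$ square.

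Write the entries of the tiles on this ribbon. The two bracket words are well formed, so we can fill $U$ and $L$ by Lemma~\ref{lem:filling}. In each row, the part in $U$ contains $l$ ones, where $l$ belongs to the first tile of the row. For row $n$ this uses the initial state $\sE_0$. Because states match, the partial row sum is $l$ before each tile and $l+e=1-r$ after it. The part in $L$ contains $r$ ones, where $r$ belongs to the last tile of the row. Hence all partial row sums lie in $\{0,1\}$ and the total is $1$. The same argument applies to the columns, read upwards, using the final state $\sN_1$ for column $n$.

We have obtained an ASM whose sums $t,b,l,r$ along the ribbon are those of the tiles. It satisfies (R1) and (R2), so it avoids $2143$ and is mapped to the given excursion.
\end{proof}

As an example, here is a matrix with its ribbon in bold, followed by its excursion:
\[
\begin{pmatrix}0&1&\mathbf 0\\ 1&\mathbf{-1}&\mathbf 1\\ \mathbf 0&\mathbf 1&0\end{pmatrix}
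\quad\longmapsto\quad
\begin{array}{l}
(0,0;\sE_0)\to(1,0;\sE_0)\to(1,0;\sN_1)\\[2pt]
\quad\to(1,0;\sE_0)\to(1,0;\sN_1)\to(0,0;\sN_1).
\end{array}
\]

\subsection{The recurrence relations}

Let $E^h_k(x,y)$ and $N^h_k(x,y)$ be the total weights of the confined walks with $k$ tiles that start at $(0,0)$ in state $\sE_0$ and end at $(x,y)$ in state $\sE_h$ and $\sN_h$, respectively. They vanish if $x<0$ or $y<0$. For $k=0$, the only nonzero value is $E^0_0(0,0)=1$. We write $[\,\cdot\,]$ for the indicator of a condition.

\begin{cor}\label{cor:recurrence}
We have $A_n(\omega)=N^1_{2n-1}(0,0)$, and for $k,x,y\ge0$,
\begin{align*}
E^0_{k+1}(x,y)&=E^0_k(x-1,y)+E^0_k(x,y+1)+\omega E^1_k(x-1,y+1)+\omega[x>0]N^1_k(x,y),\\
E^1_{k+1}(x,y)&=E^1_k(x-1,y)+E^1_k(x,y+1)+E^0_k(x,y)+[x>0]N^0_k(x,y),\\
N^0_{k+1}(x,y)&=N^0_k(x,y-1)+N^0_k(x+1,y)+\omega N^1_k(x+1,y-1)\\
&\qquad+E^0_k(x,y-1)+(1+\omega[y>0])E^1_k(x,y),\\
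N^1_{k+1}(x,y)&=N^1_k(x,y-1)+N^1_k(x+1,y)+N^0_k(x,y)\\
&\qquad+E^1_k(x,y+1)+(1+[y>0])E^0_k(x,y).
\end{align*}
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:bijection} and sort the walks by their last tile. The indicators come from the four tiles with $d^-=d^+\neq0$.
\end{proof}

The first $n$ terms of \eqref{eq:data} can thus be found with $O(n^3)$ additions. For $\omega=1$ and $n\le5$ the recurrences give $1,2,7,40,320$, in agreement with \cite{JL07}.

\section{Asymptotic enumeration and its consequences}\label{sec:asymptotic}

Fix $\omega>0$, and let $s$ be the unique positive root of
\begin{equation}\label{eq:s}
s^3=(1+5\omega)s+4\omega.
\end{equation}
Then $s>1$, and we define $\theta\in(0,\pi)$ and $p>1$ by
\begin{equation}\label{eq:theta}
\tan^2\frac\theta2=\frac{s\,(6s^3+6s^2-s-2)}{(s+2)(2s^4+10s^3+6s^2-5s-4)},
\qquad p=\frac{\pi}{\theta}.
\end{equation}
We will prove that $A_n(\omega)$ is asymptotic to a constant times $(s+2)^{2n}n^{-p-1}$.

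For walks with independent steps, estimates of this kind are due to Denisov and Wachtel \cite{DW15}. See \cite{DZ23} for exit times of Markov chains from cones, and \cite{GLL17} for walks on a half-line driven by a finite chain. These theorems do not apply directly to our walk, so we prove the estimate we need. The plan of the proof is that of \cite{DW15}, and the use of a supermartingale follows \cite{Var99,DW21}.

\subsection{The transfer matrix}

Give each tile the additional weight $X^iY^j$, where $(i,j)=d^+-d^-$. With the states ordered as $\sE_0,\sE_1,\sN_0,\sN_1$, the transfer matrix is
\[
T(X,Y)=\begin{pmatrix}
X+1/Y&1&Y&2\\
\omega X/Y&X+1/Y&1+\omega&1/Y\\
0&1&Y+1/X&1\\
\omega&0&\omega Y/X&Y+1/X
\end{pmatrix}.
\]
It is primitive for $X,Y>0$. Let $\Lambda(\xi)$ be the Perron eigenvalue of $T(e^{\xi_1},e^{\xi_2})$.

\begin{prop}\label{prop:spectral}
We have $\Lambda(0)=s+2$ and $\nabla\Lambda(0)=0$. The Hessian $\Sigma$ of $\log\Lambda$ at $0$ is a positive multiple of
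$\left(\begin{smallmatrix}1&-\cos\theta\\-\cos\theta&1\end{smallmatrix}\right)$.
\end{prop}

\begin{proof}
Put $A=\lambda-X-1/Y$ and $B=\lambda-Y-1/X$. Laplace expansion along the first two rows shows that $D=\det(\lambda I-T)$ equals
\[
A^2B^2-(1+3\omega)AB-\omega\Bigl(\frac{A^2Y}{X}+\frac{B^2X}{Y}\Bigr)-\omega\bigl(B(\lambda-A)+A(\lambda-B)\bigr).
\]
Let $P=2\cosh\frac{\xi_1+\xi_2}{2}$, $Q=2\cosh\frac{\xi_1-\xi_2}{2}$ and $G=AB=\lambda^2-\lambda PQ+P^2$. The last two parentheses equal $(\lambda Q-2P)^2-2G$ and $P(\lambda Q-2P)$. Hence
\[
D=G^2-(1+\omega)G-\omega(\lambda Q-2P)(\lambda Q-P).
\]
For $P=Q=2$ and $\lambda=x+2$ this is $x\bigl(x^3-(1+5\omega)x-4\omega\bigr)$, so $\Lambda(0)=s+2$.

This largest root is simple, so $D_\lambda>0$ at $(\lambda,P,Q)=(s+2,2,2)$. Using $\omega=(s^3-s)/(5s+4)$, we find at the same point
\begin{align*}
-D_P&=2\bigl(2s^3-s-\omega(4s+2)\bigr)=\frac{2s(6s^3+6s^2-s-2)}{5s+4}>0,\\
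-D_Q&=2(s+2)(2s^2-1+2\omega s)=\frac{2(s+2)(2s^4+10s^3+6s^2-5s-4)}{5s+4}>0.
\end{align*}
The implicit function theorem gives
\[
\Lambda(\xi)=s+2-\frac{D_P(\xi_1+\xi_2)^2+D_Q(\xi_1-\xi_2)^2}{4D_\lambda}+O(|\xi|^4).
\]
The claim follows, since $(D_Q-D_P)/(D_Q+D_P)=\cos\theta$ by \eqref{eq:theta}.
\end{proof}

\subsection{A random walk in a wedge}

Let $v$ be a positive right eigenvector of $T(1,1)$. In state $\sigma$, choose a tile of weight $w$ leading to state $\sigma'$ with probability $w\,v(\sigma')/((s+2)v(\sigma))$. Let $J_k$ be the state after $k$ steps, and let $\rho$ be the stationary distribution of this chain. The stationary mean of a step is $\nabla\log\Lambda(0)=0$. Let $\tau$ be the index of the first tile that violates confinement.

We apply a linear map that turns the covariance matrix $\Sigma$ into the identity. By Proposition~\ref{prop:spectral}, it can be chosen to send the quarter plane onto the wedge
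\[
W=\{z\in\mathbb C:0\le\arg z\le\theta\}.
\]
We then translate by a point $z_0$ far out on the bisector of $W$, to be fixed in Lemma~\ref{lem:V}. Let $Z_k$ be the position after $k$ steps in these coordinates. Confined walks now live in $z_0+W$. With $\delta(z)$ denoting the distance from $z$ to $\partial W$, we have
\begin{equation}\label{eq:exit}
\delta(Z_k)\ge\delta(z_0)\quad(k<\tau),\qquad |\delta(Z_\tau)-\delta(z_0)|\le\beta,
\end{equation}
where $\beta\ge1$ bounds the new lengths of all the vectors $d^\pm$ and $d^+-d^-$. Unless a subscript says otherwise, the walk starts at $(z_0,\sE_0)$. Theorem~\ref{thm:bijection} now reads
\begin{equation}\label{eq:prob}
A_n(\omega)=\frac{v(\sE_0)}{v(\sN_1)}(s+2)^{2n-1}\,
\PP\bigl(Z_{2n-1}=z_0,\ J_{2n-1}=\sN_1,\ \tau>2n-1\bigr).
\end{equation}
We need three standard facts.

\smallskip
\emph{Local limit theorem.} Let $\gamma_\eta$ be the centred Gaussian density with covariance $\eta I$. Uniformly over all endpoints that respect the parity of $x+y+h$,
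\begin{equation}\label{eq:llt}
n\,\PP_{z,\sigma}(Z_n=z',\,J_n=\sigma')=\kappa\rho(\sigma')\,\gamma_1\Bigl(\frac{z'-z}{\sqrt n}\Bigr)+o(1),
\end{equation}
where $\kappa=2/\sqrt{\det\Sigma}$. To see this, apply Fourier inversion to $T(X,Y)^n$ on the torus $|X|=|Y|=1$. By Wielandt's theorem \cite[Theorem~8.4.5]{HJ13}, the spectral radius there is less than $s+2$ unless $T(X,Y)$ is diagonally similar to a unimodular multiple of $T(1,1)$. Comparing diagonal entries, we see that this forces $X=Y=\pm1$. Near $(1,1)$ the leading eigenvalue is $(s+2)\exp(-\frac12\xi^{\mathsf T}\Sigma\xi+O(|\xi|^3))$, which gives the Gaussian term. The point $(-1,-1)$ contributes equally by the parity condition.

\smallskip
\emph{Invariance principle.} Let $\zeta=Z_1-Z_0$. Since its stationary mean is zero, there are vectors $\phi(\sigma)$ with $\phi(\sigma)=\EE_\sigma[\zeta+\phi(J_1)]$. Then $Z_k+\phi(J_k)$ is a martingale with bounded increments, whose conditional covariances are functions of the ergodic chain $(J_k)$. By the martingale invariance principle \cite[Chapter~4]{HH80}, the process $(Z_{\lfloor nt\rfloor}-Z_0)/\sqrt n$ converges to a Brownian motion. Its covariance is the stationary covariance of the martingale increments, and by \eqref{eq:llt} this is $I$.

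\smallskip
\emph{Time reversal.} Reverse each tile by exchanging its two states and exchanging $d^-$ with $d^+$. This preserves confinement and gives the transfer matrix $T(1/X,1/Y)^{\mathsf T}$. The resulting random walk has the same $\rho$ and $\Sigma$, and we mark its quantities by a star. For a path from state $\sigma$ to state $\sigma'$,
\begin{equation}\label{eq:reverse}
\rho(\sigma)\,\PP(\text{path})=\rho(\sigma')\,\PP^*(\text{reversed path}).
\end{equation}
All lemmas below also hold, with the same proofs, for the reversed walk started at $(z_0,\sN_1)$.

\subsection{Estimates for confined walks}

In this subsection, $c$ and $C$ denote positive constants that may change from line to line.

We first remove the effect of the states by the usual device of correctors. Put
\[
\Gamma(\sigma)=\tfrac12\,\EE_\sigma\bigl[(\zeta+\phi(J_1))(\zeta+\phi(J_1))^{\mathsf T}-\phi(J_1)\phi(J_1)^{\mathsf T}\bigr].
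\]
The stationary mean of $\Gamma$ is half the covariance of the martingale increments, that is, $I/2$. So there are symmetric matrices $\psi(\sigma)$ with $\psi(\sigma)=\Gamma(\sigma)-I/2+\EE_\sigma\psi(J_1)$. For a smooth function $F(z,t)$, define
\begin{align*}
\widehat F(z,\sigma,t)&=F(z,t)+\phi(\sigma)\cdot\nabla F(z,t)+\operatorname{tr}\bigl(\psi(\sigma)\nabla^2F(z,t)\bigr),\\
\cL F(z,\sigma,k)&=\EE_{z,\sigma}\widehat F(Z_1,J_1,k+1)-\widehat F(z,\sigma,k).
\end{align*}
Summing over the steps gives, for any starting point in $z_0+W$,
\begin{multline}\label{eq:dynkin}
\EE\bigl[\widehat F(Z_n,J_n,n);\tau>n\bigr]=\widehat F(Z_0,J_0,0)
-\EE\bigl[\widehat F(Z_\tau,J_\tau,\tau);\tau\le n\bigr]\\
+\EE\sum_{k<\min(\tau,n)}\cL F(Z_k,J_k,k).
\end{multline}

We say that $F$ has \emph{order} $q$ if $|\nabla^i\partial_t^jF|\le C|z|^{q-i-2j}$ in the interior of $W$ whenever $i+2j\le4$. For such $F$ and $\delta(z)\ge2\beta$, Taylor's formula gives
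\begin{equation}\label{eq:taylor}
\widehat F=F+O(|z|^{q-1}),\qquad
\cL F=\bigl(\partial_t+\tfrac12\Delta\bigr)F+O(|z|^{q-3}).
\end{equation}
Indeed, the coefficient of $\nabla F$ in $\cL F$ is $\EE_\sigma[\zeta+\phi(J_1)]-\phi(\sigma)=0$, and that of $\nabla^2F$ is $\Gamma(\sigma)+\EE_\sigma\psi(J_1)-\psi(\sigma)=I/2$. The implied constants depend on $F$ only through $q$ and $C$, and they do not depend on $z_0$.

The function $u(z)=\operatorname{Im}z^p$ is harmonic, has order $p$, and satisfies
\begin{equation}\label{eq:u}
c\,\delta(z)^p\le c\,|z|^{p-1}\delta(z)\le u(z)\le C|z|^{p-1}\delta(z)\qquad(z\in W).
\end{equation}

\begin{lemma}\label{lem:V}
The point $z_0$ can be chosen so that, for every starting point $(z,\sigma)$ with $z\in z_0+W$,
\begin{equation}\label{eq:green}
\EE_{z,\sigma}\bigl[|Z_\tau|^{p-1};\tau<\infty\bigr]+\EE_{z,\sigma}\sum_{k<\tau}|Z_k|^{p-3}\le C|z|^{p-1},
\end{equation}
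and the finite limit $V(z,\sigma)=\lim_n\EE_{z,\sigma}[\widehat u(Z_n,J_n);\tau>n]$ exists. Moreover, $V_0=V(z_0,\sE_0)$ is positive and $\EE[u(Z_n);\tau>n]$ is bounded.
\end{lemma}

\begin{proof}
Let $g(z)=|z|^{p-1}\cos\bigl((p-\frac12)(\arg z-\frac\theta2)\bigr)$. This function has order $p-1$. On $W$ it satisfies $g\ge c|z|^{p-1}$ and
\[
\Delta g=\bigl((p-1)^2-(p-\tfrac12)^2\bigr)\,g/|z|^2\le-c|z|^{p-3}.
\]
By \eqref{eq:taylor} and \eqref{eq:u}, we can fix $z_0$ so far out that
\[
\widehat g\ge c|z|^{p-1},\qquad \cL g\le-c|z|^{p-3},\qquad \widehat u\ge u/2
\]
whenever $z\in W$ and $\delta(z)\ge\delta(z_0)-\beta$. Taking $F=g$ in \eqref{eq:dynkin} and letting $n\to\infty$ proves \eqref{eq:green}.

Next, $\cL u=O(|z|^{p-3})$, and $\widehat u(Z_\tau,J_\tau)=O(|Z_\tau|^{p-1})$ by \eqref{eq:exit}. So \eqref{eq:dynkin} and \eqref{eq:green} show that $V$ exists and that
\begin{equation}\label{eq:V}
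V(z,\sigma)=\widehat u(z,\sigma)-\EE_{z,\sigma}[\widehat u(Z_\tau,J_\tau);\tau<\infty]+\EE_{z,\sigma}\sum_{k<\tau}\cL u(Z_k,J_k).
\end{equation}
In particular $V=u+O(|z|^{p-1})$, so $V>0$ when $\delta(z)$ is large. The inequality $\widehat u\ge u/2$ gives $V\ge0$ everywhere, as well as the boundedness of $\EE[u(Z_n);\tau>n]$.

By the Markov property, $V_0=\EE[V(Z_k,J_k);\tau>k]$ for all $k$. It therefore suffices to find a confined walk that ends far from the boundary. In the original coordinates, $m$ tiles with monomial $X$ followed by $m$ tiles with monomial $Y$ lead from $(0,0;\sE_0)$ to $(m,m;\sN_0)$. For the reversed walk, $m$ tiles $1/Y$ followed by $m$ tiles $1/X$ lead from $(m,m;\sE_1)$ to $(0,0;\sN_1)$.
\end{proof}

\begin{lemma}\label{lem:tail}
We have $\PP(\tau>n)\le Cn^{-p/2}$.
\end{lemma}

\begin{proof}
The wedge is an intersection of two half-planes. A one-dimensional Brownian motion stays above $-\varepsilon$ up to time $1$ with probability less than $\varepsilon$. So the invariance principle gives, for fixed $\varepsilon>0$ and large $n$,
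\begin{equation}\label{eq:near}
\PP_{z,\sigma}(\tau>n)\le\varepsilon\qquad\text{whenever }\delta(z)\le\varepsilon\sqrt n.
\end{equation}
Distinguish whether $\delta(Z_n)\le\varepsilon\sqrt n$ or not. By \eqref{eq:u} and Lemma~\ref{lem:V}, we get
\[
\PP(\tau>2n)\le\varepsilon\,\PP(\tau>n)+C\varepsilon^{-p}n^{-p/2}.
\]
With $\varepsilon=2^{-p/2-1}$, this shows that $n^{p/2}\PP(\tau>n)$ is bounded along the powers of $2$. Monotonicity of $\PP(\tau>n)$ completes the proof.
\end{proof}

Let $H(z)=u(z)e^{-|z|^2/2}\big/\int_Wu(w)^2e^{-|w|^2/2}\,dw$.

\begin{lemma}\label{lem:integral}
If $f$ is continuous with compact support in the interior of $W$, then
\begin{equation}\label{eq:integral}
n^{p/2}\,\EE\bigl[f(Z_n/\sqrt n);\tau>n\bigr]\longrightarrow V_0\int_WfH.
\end{equation}
\end{lemma}

\begin{proof}
We first prove \eqref{eq:integral} for the functions $f_{m,a}(z)=\operatorname{Im}(z^{mp})e^{-a|z|^2}$, where $m\ge1$ is an integer and $a>0$. Put $\ell=(1+2a)^{-p-1}$ if $m=1$, and $\ell=0$ otherwise. Integration in polar coordinates gives $\int_Wf_{m,a}H=\ell$.

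For $0\le t\le1$, let
\[
F(z,t)=\frac{\operatorname{Im}(z^{mp})}{(1+2a(1-t))^{mp+1}}\exp\Bigl(-\frac{a|z|^2}{1+2a(1-t)}\Bigr),
\]
and let $F_n(z,t)=n^{p/2}F(z/\sqrt n,t/n)$ for $0\le t\le n$. The functions $F_n$ vanish on $\partial W$, solve $(\partial_t+\frac12\Delta)F_n=0$, and have order $p$ with a constant independent of $n$. Hence $\cL F_n=O(|z|^{p-3})$ and $\widehat F_n(Z_\tau,J_\tau,\tau)=O(|Z_\tau|^{p-1})$, uniformly in $n$. At each fixed $(z,t)$, the function $F_n$ and its space derivatives converge to those of $\ell u$.

Now use $F_n$ in \eqref{eq:dynkin}. By \eqref{eq:green}, dominated convergence and \eqref{eq:V}, the right-hand side tends to $\ell V_0$. On the left-hand side,
\[
|\widehat F_n-F_n|\le C|z|^{p-1}e^{-c|z|^2/n}\le Cn^{(p-1)/2}.
\]
By Lemma~\ref{lem:tail}, removing the hat therefore costs $O(n^{-1/2})$. This proves \eqref{eq:integral} for $f_{m,a}$.

The measures $n^{p/2}u(z)\,\PP(Z_n/\sqrt n\in dz,\ \tau>n)$ on $W$ have bounded mass by Lemma~\ref{lem:V}. Let $\nu$ be the difference between a vague limit point of these measures and $V_0\,uH\,dz$. With $\varphi=\arg z$, the functions
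\[
\frac{f_{m,a}(z)}{u(z)}=|z|^{(m-1)p}e^{-a|z|^2}\,\frac{\sin mp\varphi}{\sin p\varphi}
\]
extend continuously to $W$ and vanish at infinity, so their integrals against $\nu$ are zero. By uniqueness of the Laplace transform, $\nu$ annihilates $\chi(|z|)\sin(mp\varphi)/\sin(p\varphi)$ for every continuous $\chi$ with compact support in $(0,\infty)$. The quotient of sines is a polynomial of degree $m-1$ in $\cos p\varphi$, so these quotients span a dense subspace of $C[0,\theta]$. Thus $\nu$ vanishes on $W\setminus\{0\}$. Testing against $f/u$ gives the lemma.
\end{proof}

Write $K_n(z,\sigma)=\PP(Z_n=z,\ J_n=\sigma,\ \tau>n)$.

\begin{lemma}\label{lem:local}
The following estimates hold.
\begin{itemize}
\item[(a)] $K_n(z,\sigma)\le Cn^{-p/2-1}$ for all $(z,\sigma)$.
\item[(b)] For fixed $\varepsilon>0$ and large $n$, we have $K_n(z,\sigma)\le C\varepsilon n^{-p/2-1}$ whenever $\delta(z)\le\varepsilon\sqrt n$. Here $C$ does not depend on $\varepsilon$.
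\item[(c)] $n^{p/2+1}K_n(z,\sigma)=\kappa V_0\rho(\sigma)H(z/\sqrt n)+o(1)$, uniformly over the endpoints of the correct parity for which $z/\sqrt n$ lies in a fixed compact subset $S$ of the interior of $W$.
\end{itemize}
\end{lemma}

\begin{proof}
For $m<n$, the Markov property gives
\begin{equation}\label{eq:split}
K_n(z,\sigma)=\sum_{z',\sigma'}K_{n-m}(z',\sigma')\,\PP_{z',\sigma'}(Z_m=z,\ J_m=\sigma,\ \tau>m).
\end{equation}
Take $m=\lfloor n/2\rfloor$. The second factor is $O(1/n)$ by \eqref{eq:llt}, so Lemma~\ref{lem:tail} yields (a). If we instead bound the first factor by (a) and apply \eqref{eq:reverse} to the second, we obtain $K_n(z,\sigma)\le Cn^{-p/2-1}\PP^*_{z,\sigma}(\tau>m)$. Then (b) follows from \eqref{eq:near}.

For (c), take $m=\lfloor\eta n\rfloor$ with $0<\eta<1/2$, and multiply \eqref{eq:split} by $n^{p/2+1}$. We let $n\to\infty$ first and $\eta\to0$ afterwards. By (a) and \eqref{eq:reverse}, dropping the condition $\tau>m$ causes an error of at most $C\,\PP^*_{z,\sigma}(\tau\le m)$. This vanishes in the double limit by the invariance principle, since $\delta(z)\ge c\sqrt n$. By \eqref{eq:llt} and Lemma~\ref{lem:tail}, what remains is
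\[
\kappa\rho(\sigma)\,n^{p/2}\,\EE\Bigl[\gamma_\eta\Bigl(\frac{z-Z_{n-m}}{\sqrt n}\Bigr);\tau>n-m\Bigr]+o(1).
\]

Let $0\le\chi\le1$ be continuous, compactly supported in the interior of $W$, and equal to $1$ on a neighbourhood of $S$. Inserting the factor $\chi(Z_{n-m}/\sqrt n)$ causes an error $O(\eta^{-1}e^{-c/\eta})$, again by Lemma~\ref{lem:tail}. We can now apply Lemma~\ref{lem:integral}, uniformly in $z$ because the test functions are equicontinuous. Up to $o(1)$, the result is
\[
\kappa V_0\rho(\sigma)\,(1-\eta)^{-p/2-1}\int_W\chi(w)\,\gamma_\eta\Bigl(\frac z{\sqrt n}-w\Bigr)H\Bigl(\frac{w}{\sqrt{1-\eta}}\Bigr)dw.
\]
As $\eta\to0$, this tends uniformly to $\kappa V_0\rho(\sigma)H(z/\sqrt n)$.
\end{proof}

\subsection{The asymptotic formula}

We can now count the excursions.

\begin{thm}\label{thm:main}
Let $\omega>0$, and let $s$ and $\theta$ be given by \eqref{eq:s} and \eqref{eq:theta}. There is a constant $C(\omega)>0$ such that
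\[
A_n(\omega)\sim C(\omega)\,(s+2)^{2n}\,n^{-1-\pi/\theta}.
\]
In particular,
\[
\bigl|\asm{n}{2143}\bigr|=\bigl|\asm{n}{3412}\bigr|\sim C(1)\,(12+6\sqrt3)^n\,n^{-\alpha},
\qquad \alpha=1+\frac{\pi}{\arccos\frac{23-9\sqrt3}{13}}.
\]
\end{thm}

\begin{proof}
Cut an excursion after $n$ tiles and reverse the second part. By \eqref{eq:reverse}, the probability in \eqref{eq:prob} equals
\[
\sum_{z,\sigma}\frac{\rho(\sN_1)}{\rho(\sigma)}\,K_n(z,\sigma)\,K^*_{n-1}(z,\sigma).
\]
Both factors impose the same parity condition, namely $x+y+h\equiv n\pmod 2$. We multiply the sum by $n^{p+1}$ and divide it into three parts.

The terms with $\delta(z)\le\varepsilon\sqrt n$ contribute $O(\varepsilon)$. This follows from Lemma~\ref{lem:local}(b) for $K_n$ and Lemma~\ref{lem:tail} for $K^*_{n-1}$.

If $\delta(z)>\varepsilon\sqrt n$ and $|z|>R\sqrt n$, then $u(z)\ge c\,\varepsilon R^{p-1}n^{p/2}$ by \eqref{eq:u}. The sum of $u(z)K^*_{n-1}(z,\sigma)$ is bounded by Lemma~\ref{lem:V}. Together with Lemma~\ref{lem:local}(a), this shows that these terms contribute $O(\varepsilon^{-1}R^{1-p})$.

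Lemma~\ref{lem:local}(c) applies to both factors in the remaining terms. For each $\sigma$, the points $z$ of the correct parity form a translate of a lattice of covolume $\kappa$. We thus obtain a Riemann sum that converges to
\[
\kappa\rho(\sN_1)V_0V_0^*\int_{\delta(w)>\varepsilon,\ |w|\le R}H(w)^2\,dw.
\]
Let $R\to\infty$ and then $\varepsilon\to0$. Since $V_0,V_0^*>0$, the probability in \eqref{eq:prob} is asymptotic to a positive constant times $n^{-p-1}$. This proves the first formula.

For $\omega=1$, equation \eqref{eq:s} becomes $(s+2)(s^2-2s-2)=0$. Hence $s=1+\sqrt3$ and $(s+2)^2=12+6\sqrt3$. Furthermore,
\[
\tan^2\frac\theta2=\frac{D_P}{D_Q}=\frac{13+7\sqrt3}{45+27\sqrt3}=\frac{2\sqrt3-1}{9},
\]
which gives $\cos\theta=(23-9\sqrt3)/13$.
\end{proof}

\subsection{The generating function and the number of $-1$s}

Our first consequence uses the argument that Bostan, Raschel and Salvy developed for ordinary walks in the quarter plane. It rests on the following criterion \cite[Theorem~3]{BRS14}. If a sequence of integers is asymptotic to $K\mu^nn^{a}$ with $K>0$ and $a$ irrational, then its generating function is not D-finite.

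\begin{cor}
The series $\sum_{n\ge1}|\asm{n}{2143}|\,x^n$ is not D-finite.
\end{cor}

\begin{proof}
Let $\omega=1$. If $\theta/\pi$ were rational, then $2\cos\theta=e^{i\theta}+e^{-i\theta}$ would be an algebraic integer. But $2\cos\theta=(46-18\sqrt3)/13$ has trace $92/13$. So $\alpha$ is irrational, and the criterion applies by Theorem~\ref{thm:main}.
\end{proof}

The weight $\omega$ gives information about a typical matrix.

\begin{cor}
Let $m_n$ be the number of $-1$s in a uniformly random element of $\asm{n}{2143}$. For every $\varepsilon>0$, the probability that
\[
\Bigl|\frac{m_n}{n}-\frac{1+\sqrt3}{6}\Bigr|>\varepsilon
\]
is exponentially small in $n$.
\end{cor}

\begin{proof}
Regard $s$ as a function of $\omega$. By Theorem~\ref{thm:main}, for every real $t$,
\[
\frac1n\log\EE\,e^{tm_n}\longrightarrow2\log\frac{s(e^t)+2}{s(1)+2}.
\]
Differentiating \eqref{eq:s} at $\omega=1$ gives $s'(1)=(5s+4)/(3s^2-6)=(3+2\sqrt3)/6$. So the limit has derivative $2s'(1)/(3+\sqrt3)=(1+\sqrt3)/6$ at $t=0$. Now apply Markov's inequality to $e^{tm_n}$ for one small positive and one small negative value of $t$.
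\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have determined the number of $2143$-avoiding ASMs recursively and asymptotically. We end with a comparison and an open case.

\subsection{Vexillary permutations}

At $\omega=0$, Corollary~\ref{cor:recurrence} counts vexillary permutations. Our proof of Theorem~\ref{thm:main} excludes this value, since $T$ is then reducible. Nevertheless, \eqref{eq:s} and \eqref{eq:theta} give $s=1$ and $\theta=\pi/3$, which matches the known order $9^nn^{-4}$. For permutations the multiplicative constant is explicit \cite{Reg81}. Our constant $C(\omega)$ involves $V_0$ and $V_0^*$, for which we have no closed form.

\subsection{The pattern $2413$}

Up to symmetry, $2413$ is now the only pattern with exponentially many avoiding ASMs whose enumeration is unknown. Lemma~\ref{lem:ribbon} depends on splitting $2143$ into two blocks that lie in opposite corners. The pattern $2413$ has no such splitting, so it will need a different decomposition.

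\begin{thebibliography}{BESST26}

\bibitem[BW00]{BW00} E.~Babson and J.~West, The permutations $123p_4\dots p_m$ and $321p_4\dots p_m$ are Wilf-equivalent, \emph{Graphs Combin.} 16 (2000), 373--380.

\bibitem[BWX07]{BWX07} J.~Backelin, J.~West and G.~Xin, Wilf-equivalence for singleton classes, \emph{Adv. Appl. Math.} 38 (2007), 133--148.

\bibitem[BRS14]{BRS14} A.~Bostan, K.~Raschel and B.~Salvy, Non-D-finite excursions in the quarter plane, \emph{J. Combin. Theory Ser. A} 121 (2014), 45--63.

\bibitem[BESST26]{BESST26} M.~Bouvel, E.~S.~Egge, R.~N.~Smith, J.~Striker and J.~M.~Troyka, Enumeration of pattern-avoiding alternating sign matrices: An asymptotic dichotomy, \emph{Ann. Comb.} 30 (2026), 195--225.

\bibitem[DW15]{DW15} D.~Denisov and V.~Wachtel, Random walks in cones, \emph{Ann. Probab.} 43 (2015), 992--1044.

\bibitem[DW21]{DW21} D.~Denisov and V.~Wachtel, Random walks in cones revisited, arXiv:2112.10244.

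\bibitem[DZ23]{DZ23} D.~Denisov and K.~Zhang, Markov chains in the domain of attraction of Brownian motion in cones, arXiv:2309.16311.

\bibitem[EL95]{EL95} K.~Eriksson and S.~Linusson, The size of Fulton's essential set, \emph{Electron. J. Combin.} 2 (1995), R6.

\bibitem[Ges90]{Ges90} I.~M.~Gessel, Symmetric functions and P-recursiveness, \emph{J. Combin. Theory Ser. A} 53 (1990), 257--285.

\bibitem[GLL17]{GLL17} I.~Grama, R.~Lauvergnat and \'E.~Le Page, Conditioned local limit theorems for random walks defined on finite Markov chains, arXiv:1707.06129.

\bibitem[HH80]{HH80} P.~Hall and C.~C.~Heyde, \emph{Martingale Limit Theory and Its Application}, Academic Press, 1980.

\bibitem[HKL26]{HKL26} H.~H\"ongesberg, M.~Konvalinka and S.~Linusson, Pattern avoidance in alternating sign rectangles~I: Extended avoidance, arXiv:2610.07442.

\bibitem[HJ13]{HJ13} R.~A.~Horn and C.~R.~Johnson, \emph{Matrix Analysis}, second edition, Cambridge University Press, 2013.

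\bibitem[JL07]{JL07} R.~Johansson and S.~Linusson, Pattern avoidance in alternating sign matrices, \emph{Ann. Comb.} 11 (2007), 471--480.

\bibitem[Kup96]{Kup96} G.~Kuperberg, Another proof of the alternating-sign matrix conjecture, \emph{Int. Math. Res. Not.} 1996, 139--150.

\bibitem[MRR83]{MRR83} W.~H.~Mills, D.~P.~Robbins and H.~Rumsey, Alternating sign matrices and descending plane partitions, \emph{J. Combin. Theory Ser. A} 34 (1983), 340--359.

\bibitem[Reg81]{Reg81} A.~Regev, Asymptotic values for degrees associated with strips of Young diagrams, \emph{Adv. Math.} 41 (1981), 115--136.

\bibitem[Var99]{Var99} N.~Th.~Varopoulos, Potential theory in conical domains, \emph{Math. Proc. Cambridge Philos. Soc.} 125 (1999), 335--384.

\bibitem[Wes90]{Wes90} J.~West, \emph{Permutations with forbidden subsequences, and stack-sortable permutations}, Ph.D. thesis, MIT, 1990.

\bibitem[Zei96]{Zei96} D.~Zeilberger, Proof of the alternating sign matrix conjecture, \emph{Electron. J. Combin.} 3(2) (1996), R13.

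\end{thebibliography}

\end{document}
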